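\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ba}{\bar\partial}
\newcommand{\lp}{\Lambda_{\varphi}}
\newcommand{\tp}{\tilde{\varphi}}
\newcommand{\h}{\mathrm{Hom}(L\bC^{\ast},\bC^{\ast})}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title[Higher Dolbeault cohomology of loop spaces]
{Higher Dolbeault cohomology of line bundles on the loop space of
the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dolbeault cohomology group, Loop space, Borel--Weil--Bott theorem}
\subjclass{58B12, 32L20, 58D15}

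\begin{abstract}
The invariant holomorphic line bundles on the loop space $L\bP_1$
correspond to homomorphisms $\varphi: L\bC^{\ast}\to\bC^{\ast}$. We
decide, for every such bundle and every $q$, whether its $q$-th
Dolbeault group vanishes. It does exactly when $q$ is less than the
number of points of the circle near which $\varphi$ is not a
nonnegative power of evaluation. In particular $H^{0,q}(L\bP_1)$ is
infinite dimensional for all $q\ge1$. The vanishing theorem extends
to the loop spaces of all flag manifolds.
\end{abstract}
\maketitle

\section{Introduction}

The loops $S^1\to M$ of a given regularity in a complex manifold $M$
form an infinite dimensional complex manifold $LM$. Throughout, the
regularity is $C^k$ ($1\le k\le\infty$) or $W^{k,p}$ ($2\le
k<\infty$, $1\le p<\infty$). This paper is about the Dolbeault groups
$H^{0,q}(L\bP_1,\Lambda)$ of invariant line bundles $\Lambda$, in all
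degrees $q$.

On a finite dimensional flag manifold, Bott's theorem \cite{bo} tells
in which degree a homogeneous line bundle has cohomology. For loop
spaces, whose analysis was proposed by Witten \cite{w}, the
corresponding problem has been open beyond the lowest degrees. Zhang
\cite{z1} showed that the $LPGL(2,\bC)$ invariant line bundles on
$L\bP_1$ are the bundles $\lp$ associated with holomorphic
homomorphisms $\varphi\in\h$. He also showed that $\lp$ has a nonzero
holomorphic section exactly when $\varphi$ is a product of evaluations
$E_t:g\mapsto g(t)$. Neeb and Sepp\"anen \cite{ns} obtained a
Borel--Weil theorem, again in degree $0$, for groups over commutative
Banach algebras. Lempert and Zhang \cite{lz} computed
$H^{0,1}(L\bP_1)$ for the trivial bundle, and this led to the full
Picard group \cite{z2}. We know of no earlier result that decides, for
any $\varphi$ and any $q\ge2$, whether $H^{0,q}(L\bP_1,\lp)$ vanishes.
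(The Bott theorem of Kumar and Mathieu \cite{ku} concerns different
spaces, the Kac--Moody flag varieties.) Here we settle the vanishing
problem for all $\varphi$ and $q$.

Call $t\in S^1$ \emph{dominant} for $\varphi\in\h$ if there are a
neighborhood $J$ of $t$ and an integer $k\ge0$ such that
$$\varphi(g)=g(t)^k\quad\text{whenever } g\in L\bC^{\ast}
\text{ and } g=1 \text{ off } J.$$
Otherwise call $t$ \emph{exceptional}. Let
$\ell(\varphi)\in\{0,1,\dots,\infty\}$ be the number of exceptional
points.

\begin{thm}
Let $\varphi\in\h$ and $q\ge0$. Then $H^{0,q}(L\bP_1,\lp)=0$ if and
only if $q<\ell(\varphi)$. If $q\ge\max(\ell(\varphi),1)$, this group
is infinite dimensional.
\end{thm}

For the trivial bundle $\ell=0$, so $H^{0,q}(L\bP_1)$ is infinite
dimensional for every $q\ge1$. If $\varphi=E_{t_1}^{n_1}\cdots
E_{t_r}^{n_r}$ with distinct $t_i$, then $\ell(\varphi)$ is the number
of negative exponents. Thus cohomology can begin in any degree. On the
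other hand $\ell=\infty$ if $\varphi(g)=\exp\int\rho\, g'/g$ with
$\rho$ smooth and nonconstant. The same is true of the flat bundles
given by $\varphi(g)=c^{w(g)}$, where $w$ is the winding number and
$c\neq1$. These bundles have no cohomology in any degree.

A homomorphism $\varphi$ also defines a bundle $\lp$ on $L\bP_n$.
Theorem 1.1 is the case $n=1$ of

\begin{thm}
Let $\varphi\in\h$ and $n\ge1$.
\begin{enumerate}
\item[\textup{(1)}] $H^{0,q}(L\bP_n,\lp)=0$ for $q<\ell(\varphi)$.
\item[\textup{(2)}] $H^{0,nr}(L\bP_n,\lp)\neq0$ for every integer
$r\ge\ell(\varphi)$, and this group is infinite dimensional if also
$r\ge1$.
\end{enumerate}
In particular, all Dolbeault groups of $\lp$ vanish if and only if
$\ell(\varphi)=\infty$.
\end{thm}

We do not identify the nonzero groups. When $n\ge2$ we only locate the
first of them between the degrees $\ell(\varphi)$ and
$n\ell(\varphi)$.

The starting point is the idea behind Lemma 3.1 and Theorem 1.2(2) of
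\cite{z1}. There a section forces $\varphi$ to continue holomorphically
along affine lines in $L\bC$, across the real hypersurface of loops
with one simple zero. The only way to cross this hypersurface is to
contain evaluations as factors. We confine that obstruction to a small
arc, and turn it into an integral formula for sections that are merely
smooth. Formulas belonging to disjoint arcs do not interfere with one
another, and each of them kills one degree of cohomology. The change of
variables that combines them, in Proposition 4.3, is modeled on proofs
of the edge of the wedge theorem.

Section 2 studies exceptional points, and Section 3 contains the
integral formula. The two parts of Theorem 1.2 are proved in Sections 4
and 5. Section 6 extends the vanishing theorem to flag manifolds.

\section{Exceptional points}

Write $A=L\bC$ and $S^1=\bR/\bZ$. Loops in $A$ are of class $C^1$, so
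$L\bC^{\ast}$ is dense in $A$. For a closed arc $I$ let $A_I$ be the
ideal of loops that vanish off $I$. Let $\tp$ be the continuous linear
functional on $A$ with $\varphi(e^\eta)=e^{\tp(\eta)}$.

The space $L\bP_n$ is the quotient of
$Y=L(\bC^{n+1}\setminus\{0\})$ by $L\bC^{\ast}$. Sections of $\lp$ are
functions on $Y$ with $u(gy)=\varphi(g)u(y)$. Forms are smooth in the
sense of \cite{l1}: in a chart, all their iterated directional
derivatives exist and are jointly continuous. A smooth family of forms
can be integrated against a measure on a compact set of parameters. The
result is smooth, and one may differentiate under the integral sign. No
infinite dimensional Dolbeault lemma will be needed.

Let $t_0$ be an interior point of a closed arc $I$. Choose smooth
functions $a:S^1\to\bC$, $\psi:S^1\to[0,1]$ and a small $\delta>0$ such
that
\begin{itemize}
\item $\psi=0$ off $I$, and $\psi=1$ wherever $a\neq1$;
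\item $a(t)=t-t_0$ for $|t-t_0|\le\delta$, and $a$ has no other zero.
\end{itemize}
Consider the affine line
$$a_\mu=a+\mu\psi\in 1+A_I,\qquad \mu\in\bC,$$
and the closed set $\sigma=\{\mu: a_\mu\notin L\bC^{\ast}\}$. We have
$\sigma\subset -a(S^1)\cup(-\infty,-1]$. Hence for some $R$ the set
$\sigma$ lies in the interior of the half strip
$$\Sigma=\{\mu:\re\mu\le R,\ |\im\mu|\le R\}.$$
Fix $0<\varepsilon<\delta/2$ so that $|a(t)|\ge3\varepsilon$ for
$|t-t_0|\ge\delta$, and let $Q$ be the square
$|\re\mu|<\varepsilon$, $|\im\mu|<\varepsilon$. For $\mu\in\overline Q$
the loop $a_\mu$ can vanish only at $t_0-\mu$, and
$|a_\mu|\ge|\im\mu|$ everywhere. So for each $r$
\begin{equation}\label{poly}
\|1/a_\mu\|_{C^r}\le C_r|\im\mu|^{-r-1},\qquad
\mu\in\overline Q\setminus\bR.
\end{equation}
Put $h(\mu)=\varphi(a_\mu)$ for $\mu\in Q\setminus\bR$. Then
\begin{equation}\label{logder}
h'(\mu)/h(\mu)=\tp(\psi/a_\mu).
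\end{equation}

The following is a local form of Lemma 3.1 of \cite{z1}.

\begin{lemma}\label{wall}
If $h$ extends holomorphically to $Q$, then $t_0$ is dominant.
\end{lemma}

\begin{proof}
Write $h(\mu)=\mu^kh_1(\mu)$ with $k\ge0$ and $h_1(0)\neq0$. Let $\chi$
be a smooth function supported in $|t-t_0|<\delta$ and equal to $1$ on
$|t-t_0|\le2\varepsilon$. The function $\tp((1-\chi)\psi/a_\mu)$ is
holomorphic on $Q$. By (\ref{logder}),
$$\tp\Big(\frac{\chi(t)}{t-t_0+\mu}\Big)-\frac k\mu$$
therefore extends holomorphically across $\mu=0$. This is the Cauchy
transform of the distribution $\chi\tp-k\delta_{t_0}$. A distribution
is a constant multiple of the jump of its Cauchy transform, so
$\tp=k\delta_{t_0}$ near $t_0$. By smoothing, there is a closed arc $J$
about $t_0$ such that $\varphi_1=\varphi/E_{t_0}^k$ is trivial on
$\exp A_J$. Thus on loops $g\in L\bC^{\ast}$ equal to $1$ off $J$ we
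have $\varphi_1(g)=c^{w(g)}$ for a constant $c$.

It remains to see that $c=1$. For small $\tau>0$ the loop
$g_\tau=a_{i\tau}/a_{-i\tau}$ has winding number $-1$. As $\tau\to0$ it
tends to $1$, with all derivatives, outside any neighborhood of $t_0$.
Hence $g_\tau=g^0_\tau\exp\eta_\tau$, where $g^0_\tau=1$ off $J$ and
$\eta_\tau\to0$. It follows that $\varphi_1(g_\tau)\to c^{-1}$. But
$a_\mu(t_0)=\mu$, so
$\varphi_1(g_\tau)=h_1(i\tau)/h_1(-i\tau)\to1$.
\end{proof}

In the opposite direction we have

\begin{prop}\label{ext}
Suppose a finite set $\{t_1,\dots,t_r\}$, possibly empty, contains all
exceptional points. Then $\varphi$ extends to a multiplicative
holomorphic function on
$$\Omega=\{b\in A: b(t_i)\neq0,\ 1\le i\le r\}.$$
\end{prop}

\begin{proof}
For $t\notin\{t_i\}$ let $k(t)$ be the integer in the definition of
dominance. The set where $k(t)>0$ has no accumulation point outside
$\{t_i\}$. We claim that
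\begin{equation}\label{prod}
\varphi(g)=\prod_t g(t)^{k(t)}
\end{equation}
for all $g\in L\bC^{\ast}$ equal to $1$ near $\{t_i\}$. The product is
finite, and both sides are multiplicative in $g$. They agree if $g=1$
off a sufficiently small arc about a point not in $\{t_i\}$. In
general, multiplying $g$ by such loops, we can make its winding number
zero on each component of $S^1\setminus\{t_i\}$. Then $g=e^\eta$ with
$\eta=0$ near $\{t_i\}$, and splitting $\eta$ by a partition of unity
proves the claim.

Given $b^0\in\Omega$, choose a smooth function $\chi$ that equals $1$
on a neighborhood $V$ of $\{t_i\}$ and is supported in small arcs on
which $b^0\ne0$. For $b$ near $b^0$ the loop $g_b=\exp(\chi\log b)$ is
in $L\bC^{\ast}$, depends holomorphically on $b$, and equals $b$ on
$V$. The function
$$b\mapsto\varphi(g_b)\prod_{t\notin V}\big(b(t)/g_b(t)\big)^{k(t)}$$
is holomorphic near $b^0$, and by (\ref{prod}) it equals $\varphi$ on
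$L\bC^{\ast}$. Since $L\bC^{\ast}$ is dense, these local extensions
agree and are multiplicative.
\end{proof}

\section{An integral formula}

We keep the notation $t_0$, $I$, $a_\mu$, $Q$ of Section 2. Let
$$Z=\{z=(z_0,z_1)\in(1+A_I)\times A_I:\ z(t)\neq0\text{ for all }t\},
\qquad o=(1,0).$$
Say that $u\in C^\infty(Z)$ is \emph{equivariant} if
$u(gz)=\varphi(g)u(z)$ for all $g\in L\bC^{\ast}\cap(1+A_I)$. The point
$$z(\mu,\lambda)=(a_\mu,\lambda\psi)$$
lies in $Z$ whenever $(\mu,\lambda)$ is in
$W=\bC^2\setminus(\sigma\times\{0\})$. Let $\partial u$ be the complex
linear part of the differential of $u$, and define
$$Gu(\mu,v)=\frac1{2\pi i}\int_{|\lambda|=1}
\partial u\big(z(\mu,\lambda)\big)(0,v)\,d\lambda,
\qquad \mu\in\bC,\ v\in A_I.$$
Put $v_\mu=e^{-1/|\im\mu|}\psi^2/a_\mu$ for
$\mu\in\overline Q\setminus\bR$, and $v_\mu=0$ for real $\mu$. By
(\ref{poly}), $\mu\mapsto v_\mu$ is a continuous map $\overline Q\to A_I$.

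We shall use Levinson's theorem (see Section VII.D.7 of \cite{ko}): if
$M\ge e$ is a decreasing function with
$\int_0^\varepsilon\log\log M(s)\,ds<\infty$, then the holomorphic
functions on $Q$ that satisfy $|F(\mu)|\le M(|\im\mu|)$ are locally
uniformly bounded on $Q$.

\begin{prop}\label{formula}
Suppose $t_0$ is exceptional. There are a compact set $S$ of tangent
vectors $(z,\zeta)$ to $Z$, and complex measures $\nu_1$ on $S$ and
$\nu_2$ on $\overline Q$, such that for every equivariant $u$
\begin{equation}\label{rep}
u(o)=\int_S\ba u(z)(\zeta)\,d\nu_1(z,\z\zeta)
+\int_{\overline Q}Gu(\mu,v_\mu)\,d\nu_2(\mu).
\end{equation}
\end{prop}

\begin{proof}
Put $\mu_\pm=\pm i\varepsilon/2$. Let $S$ consist of the vectors
$(\psi,0)$ at the points $z(\mu,\lambda)$ with $\mu\in\overline Q$,
$|\lambda|=1$, and of the vectors $(0,\psi)$ at the points
$z(\mu_\pm,\lambda)$ with $|\lambda|\le1$. Set
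$$\|u\|=\max_S|\ba u|+\max_{\overline Q}|Gu(\mu,v_\mu)|.$$
By the Hahn--Banach and Riesz theorems it suffices to prove
$|u(o)|\le C\|u\|$.

Consider the function
$$F(\mu)=\frac1{2\pi i}\int_{|\lambda|=1}u\big(z(\mu,\lambda)\big)
\frac{d\lambda}\lambda,$$
which is smooth on all of $\bC$. Clearly
\begin{equation}\label{e1}
|\partial F/\partial\bar\mu|\le\|u\|\quad\text{on }\overline Q.
\end{equation}
The Cauchy--Pompeiu formula in $\lambda$ and equivariance give
\begin{equation}\label{e2}
F(\mu_\pm)=u(a_{\mu_\pm},0)+O(\|u\|)=h(\mu_\pm)u(o)+O(\|u\|).
\end{equation}
Differentiating the equivariance relation, we find
$\partial u(z)(\eta z)=\tp(\eta)u(z)$ for $\eta\in A_I$. Take
$\eta=\psi/a_\mu$ and $z=z(\mu,\lambda)$, so that
$\eta z=(\psi,\lambda\psi^2/a_\mu)$. Integrating over $\lambda$ and
using (\ref{logder}), we obtain
$$\frac{\partial F}{\partial\mu}=\frac{h'}{h}F-Gu(\mu,\psi^2/a_\mu),
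\qquad\mu\in Q\setminus\bR.$$
Together with (\ref{e1}) this shows that
\begin{equation}\label{e3}
|d(F/h)|\le C|h|^{-1}e^{1/|\im\mu|}\,\|u\|\quad\text{on }Q\setminus\bR.
\end{equation}

Suppose the desired estimate fails. Then there are equivariant $u_j$
with $u_j(o)=1$ and $\|u_j\|\to0$. Let $F_j$ be the corresponding
functions. By (\ref{e2}) and (\ref{e3}), $F_j\to h$ on $Q\setminus\bR$.

The distribution $\tp$ has finite order. By (\ref{poly}) and
(\ref{logder}), therefore, $\big|\log|h|\big|\le C|\im\mu|^{-N}$ for
some $N\ge1$. Integrate (\ref{e3}) from $\mu_\pm$ to $\mu$, first
horizontally and then vertically. The result is
$$|F_j(\mu)|\le\exp\big(C'|\im\mu|^{-N}\big),$$
with $C'$ independent of $j$. Now subtract from $F_j$ the Cauchy
transform over $Q$ of $\partial F_j/\partial\bar\mu$, which tends to
$0$ uniformly by (\ref{e1}). We get holomorphic functions on $Q$ that
obey a bound of the same form and converge to $h$ on $Q\setminus\bR$.
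By Levinson's theorem a subsequence converges on $Q$. Hence $h$ extends
holomorphically to $Q$, contradicting Lemma \ref{wall}.
\end{proof}

\section{Proof of Theorem 1.2(1)}

Put $X=L\bP_n$. In this section forms take values in $\lp$, pulled back
from $X$ when there are further variables. A form of degree $q$ means a
$(0,q)$-form, and closed and exact refer to $\ba$. An exact form of
degree $0$ is zero.

Let $I$ be a closed arc with an exceptional point in its interior. For
each nonzero linear form $\alpha$ on $\bC^{n+1}$ let
$$U_\alpha=\{[y]\in X:\ \alpha(y(t))\neq0\text{ for }t\in I\}.$$
These open sets cover $X$, since a rectifiable curve misses almost
every hyperplane. Choose $0\neq e_\alpha\in\ker\alpha$. For $z\in Z$
the $A$-linear map
$$y\mapsto z_0\,y+z_1\,\alpha(y)\,e_\alpha$$
sends $y\in Y$ into $Y$ whenever $[y]\in U_\alpha$. It induces a
holomorphic map $\Phi:Z\times U_\alpha\to X$, and an isomorphism of
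$\Phi^\ast\lp$ with the pullback of $\lp$ from $U_\alpha$. Writing
$f_z=\Phi(z,\cdot)^\ast f$ for a form $f$, we have
\begin{equation}\label{P}
\Phi(z,x)=x\text{ off }I,\qquad f_o=f|_{U_\alpha},\qquad
f_{gz}=\varphi(g)f_z
\end{equation}
for all $g\in L\bC^{\ast}\cap(1+A_I)$.

Call an open set $X'\subset X$ \emph{free over} $I$ if, together with
any loop, it contains all loops that agree with that loop off $I$. Then
$\Phi$ maps $Z\times(X'\cap U_\alpha)$ into $X'$. Note that $U_\alpha$
is free over every arc disjoint from $I$.

The first step extends (\ref{rep}) to forms.

\begin{prop}\label{homotopy}
Let $X'$ be free over $I$, let $U=X'\cap U_\alpha$, and let $B$ be a
Fr\'echet space. For a closed form $f$ of degree $q$ on $B\times X'$
there are a form $Kf$ on $B\times U$, and a closed form $Nf$ of degree
$q$ on $\bC\times A_I\times B\times U$, such that
\begin{equation}\label{hom}
f=\ba Kf+\int_{\overline Q}Nf(\mu,v_\mu)\,d\nu_2(\mu)
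\quad\text{on }B\times U.
\end{equation}
Here $Nf(\mu,v)$ is the restriction of $Nf$ to
$\{(\mu,v)\}\times B\times U$. The form $Nf$ vanishes for
$\mu\notin\Sigma$. If $f$ vanishes over an open subset of $B$, then so
do $Kf$ and $Nf$.
\end{prop}

\begin{proof}
Let $\Phi$ act as the identity on $B$. For a tangent vector
$(z,\zeta)$ to $Z$, contract $\Phi^\ast f$ with $\zeta$ and restrict to
$\{z\}\times B\times U$. This gives a form $f_{z,\zeta}$ of degree
$q-1$. Since $\Phi^\ast f$ is closed,
\begin{equation}\label{cartan}
(\ba_zf_z)(\zeta)=\ba f_{z,\zeta}.
\end{equation}

For $s\in\bC$ pull $f$ back by the holomorphic map
$$(\mu,\lambda,v,b,x)\mapsto
\big(b,\ \Phi((a_\mu,\lambda\psi+sv),x)\big).$$
Near any point of $W\times A_I\times B\times U$ this map is defined for
all small $s$. Applying $\partial/\partial s$ at $s=0$ we obtain a
closed form $\dot f$ on $W\times A_I\times B\times U$. Let
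$\dot f_\lambda$ be its restriction to a fixed value of $\lambda$. Then
$$Gf=\frac1{2\pi i}\int_{|\lambda|=1}\dot f_\lambda\,d\lambda$$
is a closed form on $\bC\times A_I\times B\times U$.

Evaluate $f_z$ on $q$ fixed tangent vectors at a point of $B\times U$.
By (\ref{P}) the result is an equivariant function of $z$. Applying
(\ref{rep}) to it and using (\ref{cartan}), we get
$$f=\ba\int_Sf_{z,\zeta}\,d\nu_1
+\int_{\overline Q}Gf(\mu,v_\mu)\,d\nu_2\quad\text{on }B\times U.$$

If $\mu\notin\sigma$, then $\dot f$ is defined on the whole disc
$|\lambda|\le1$. As $\dot f$ is closed, Stokes' formula gives
$Gf=\ba Hf$ over $\bC\setminus\sigma$, where
$$Hf=\frac1{2\pi i}\int_{|\lambda|\le1}
\big(\iota_{\partial/\partial\bar\lambda}\dot f\big)_\lambda\,
d\bar\lambda\wedge d\lambda.$$
Choose $\kappa\in C^\infty(\bC)$ with $\kappa=0$ near $\sigma$ and
$\kappa=1$ off $\Sigma$. Then
$$Nf=Gf-\ba(\kappa Hf),\qquad
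Kf=\int_Sf_{z,\zeta}\,d\nu_1
+\int_{\overline Q}(\kappa Hf)(\mu,v_\mu)\,d\nu_2$$
have the required properties.
\end{proof}

Next we record the standard way of patching primitives.

\begin{lemma}\label{patch}
Let $f$ be a closed form of degree $q$ on $B\times X'$. Suppose that
$f$ is exact on each $B\times(X'\cap U_\alpha)$. Suppose also that, for
$1\le p\le q$, closed forms of degree $q-p$ on the sets
$$B\times(X'\cap U_{\alpha_0}\cap\dots\cap U_{\alpha_p})$$
are exact. Then $f$ is exact.
\end{lemma}

\begin{proof}
The sets $U_\alpha$ are defined and open already in the $W^{1,2}$ loop
space. This is a separable Hilbert manifold, so it has smooth
partitions of unity. Pulling one back, we obtain a smooth, locally
finite partition of unity on $X$ subordinate to $\{U_\alpha\}$. Hence
the rows of the \v{C}ech--Dolbeault double complex of this covering are
exact. Start from primitives of $f$ on the $B\times(X'\cap U_\alpha)$,
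and alternately take the \v{C}ech coboundary and a $\ba$ primitive. The
hypothesis allows this at each stage, and the coboundary reached in
degree $0$ vanishes. Thus $f$ is a coboundary in the total complex, and
so is exact.
\end{proof}

The global primitive in this proof is built from the local ones by
locally finite sums, by $\ba$, and by multiplication with functions on
$X$. It therefore vanishes over any open subset of $B$ over which all
the local ones do.

Now fix disjoint closed arcs $I_1,\dots,I_m$, each with an exceptional
point in its interior. For each arc fix the data of Sections 2 and 3.
In the presence of one more variable $w\in\bC$ and a one-sided support
condition, the term $Nf$ in (\ref{hom}) turns out to be exact in every
degree. This leads to

\begin{prop}\label{half}
For every $c\in\bR$ there is a $c'\in\bR$ with the following property.
Let $B$ be a Fr\'echet space, and let $X'$ be free over
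$I_1,\dots,I_m$. Let $f$ be a closed form of degree $q\le m$ on
$\bC\times B\times X'$ that vanishes for $\re w>c$. Then $f=\ba u$ for
some $u$ that vanishes for $\re w>c'$.
\end{prop}

\begin{proof}
If $q=0$, then $f$ is holomorphic in $w$ and vanishes on a half plane,
so $f=0$. This covers $m=0$. We proceed by induction on $m$.

Apply Proposition \ref{homotopy} with $I=I_m$, and with $\bC\times B$
in place of $B$. The form $Nf$ vanishes unless $\mu\in\Sigma$ and
$\re w\le c$. Replace the coordinates $(\mu,w)$ by $(\mu,w')$, where
$w'=w+\mu$. On the support of $Nf$ we then have
$$\re w'-c\le\re\mu\le R,\qquad|\im\mu|\le R.$$
So $Nf$ has compact support in $\mu$, locally uniformly in the
remaining variables, and it vanishes for $\re w'>c+R$.

In the new coordinates write $Nf=d\bar\mu\wedge F_1+F_2$, with $F_1$
and $F_2$ free of $d\bar\mu$. Let $\mathcal C$ be the Cauchy transform
in $\mu$, and let $\ba'$ act in the other variables. Closedness gives
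$\ba'F_1=\partial F_2/\partial\bar\mu$. Since $F_2$ has compact support
in $\mu$, it follows that $\mathcal C\ba'F_1=F_2$. Therefore
$$\ba(\mathcal CF_1)=Nf,$$
and $\mathcal CF_1$ vanishes for $\re(w+\mu)>c+R$.

Return to the coordinates $(\mu,w)$ and substitute in (\ref{hom}). We
find that on $\bC\times B\times(X'\cap U_\alpha)$ the form $f$ has the
primitive
$$Kf+\int_{\overline Q}(\mathcal CF_1)(\mu,v_\mu)\,d\nu_2,$$
which vanishes for $\re w>c+R+\varepsilon$. This bound does not depend
on $\alpha$, $B$ or $X'$.

The sets $X'\cap U_{\alpha_0}\cap\dots\cap U_{\alpha_p}$ are free over
$I_1,\dots,I_{m-1}$, and $q-p\le m-1$ when $p\ge1$. So the induction
hypothesis supplies all the further primitives needed in the proof of
Lemma \ref{patch}. It is applied at most $m$ times in succession, and
each time the half plane moves by an amount independent of the indices
$\alpha_i$, of $B$ and of $X'$. The proposition follows from the remark
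after Lemma \ref{patch}.
\end{proof}

\medskip\noindent{\it Proof of Theorem 1.2(1).} We show by induction on
$m$ that
\begin{equation}\label{van}
H^{0,q}(X',\lp)=0\quad\text{if } q<m\text{ and }X'\text{ is free over }
I_1,\dots,I_m.
\end{equation}
For $m=0$ there is nothing to prove. Let $m\ge1$, let $f$ be a closed
form of degree $q\le m-1$ on $X'$, and apply Proposition \ref{homotopy}
with $I=I_m$ and $B=\{0\}$. The closed form $Nf$ on
$\bC\times A_I\times(X'\cap U_\alpha)$ vanishes for $\re\mu>R$, and
$X'\cap U_\alpha$ is free over $I_1,\dots,I_{m-1}$. Hence $Nf$ is exact
by Proposition \ref{half}, with $\mu$ in the role of $w$ and $A_I$ in
the role of $B$. By (\ref{hom}), $f$ is exact on $X'\cap U_\alpha$.

For $p\ge1$ we have $q-p<m-1$. So the induction hypothesis gives the
other assumption of Lemma \ref{patch}, and $f$ is exact. This proves
(\ref{van}). If $q<\ell(\varphi)$ we can choose $m=q+1$ disjoint arcs
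about exceptional points, and take $X'=X$. \qed

\section{Proof of Theorem 1.2(2)}

Let $r\ge\ell(\varphi)$, and choose distinct points $t_1,\dots,t_r$
among which are all the exceptional ones. Extend $\varphi$ to $\Omega$
by Proposition \ref{ext}. If $r=0$, then $y\mapsto\varphi(y_0)$ is a
nonzero holomorphic section of $\lp$. So assume $r\ge1$.

Let $\chi_0,\dots,\chi_n$ be a smooth partition of unity on $\bP_n$,
subordinate to the standard charts, and put
$\omega=\ba\chi_1\wedge\dots\wedge\ba\chi_n$. Because $\sum\chi_k=1$,
the form $\omega$ is supported in the intersection of all $n+1$ charts.
If $s$ is holomorphic on that intersection, then $s\omega$ represents a
fixed nonzero multiple of the \v{C}ech class of $s$.

For $y\in Y$ write $x_k=y_k/y_0$. For nonnegative integers
$j=(j_1,\dots,j_r)$ define
$$f_j=\varphi(y_0)\prod_{i=1}^r
\frac{\big(x_1'(t_i)/x_1(t_i)\big)^{j_i}}{x_1(t_i)\cdots x_n(t_i)}\;
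E_{t_1}^\ast\omega\wedge\dots\wedge E_{t_r}^\ast\omega,$$
where $E_t$ now denotes evaluation $L\bP_n\to\bP_n$. The coefficient is
holomorphic wherever all $y_k(t_i)\neq0$, in particular near the
support of the form that it multiplies. Thus $f_j$ is a smooth closed
$(0,nr)$-form on $L\bP_n$ with values in $\lp$. We shall show that
infinitely many of these forms are linearly independent in cohomology,
by restricting them to a finite dimensional family of loops.

Choose disjoint arcs about the $t_i$, and on each of them the data
$a^i_\mu$, $\psi_i$ of Section 2, with a common square $Q$. Put
$$D=Q^{n+1},\qquad T=(Q\cap\bR)\times\{0\}\subset D,$$
and denote points of $D$ by $(\mu,\lambda^1,\dots,\lambda^n)$. The
formulas
$$y_0=\prod_ia^i_{\mu_i},\qquad y_k=\sum_i\lambda_i^k\psi_i
\quad(1\le k\le n)$$
define a holomorphic map $(D\setminus T)^r\to Y$, along which $\lp$ is
trivialized. Near $t_i$ we have $x_k(t)=\lambda_i^k/(t-t_i+\mu_i)$. The
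function $h_i(\mu)=\varphi(a^i_\mu)$ is holomorphic on
$Q\setminus\{0\}$, because $a^i_\mu\in\Omega$ for $\mu\neq0$, and it is
not identically zero. Hence the pullback of $f_j$ is the product, over
the $r$ factors, of the forms
\begin{equation}\label{pull}
s_i\;\omega([\mu:\lambda^1:\dots:\lambda^n]),\qquad
s_i=(-1)^{j_i}\,\frac{h_i(\mu)\,\mu^{n-j_i}}{\lambda^1\cdots\lambda^n}.
\end{equation}
In particular the pullback extends to a closed form $F_j$ on
$(D\setminus\{0\})^r$.

Put $N=(n+1)r$. The connecting homomorphisms of local cohomology, one
for each factor, give a commutative diagram
$$\begin{array}{ccc}
H^{nr}\big((D\setminus\{0\})^r,\co\big)&\longrightarrow&
H^N_{\{0\}}(D^r,\co)\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^{nr}\big((D\setminus T)^r,\co\big)&\longrightarrow&
H^N_{T^r}(D^r,\co).
\end{array}$$
By Sato's theory (see Chapter 2 of \cite{kkk}), if $C$ is a relatively
closed subset of $D^r\cap\bR^N$, then $H^N_C(D^r,\co)$ is the space of
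hyperfunctions supported in $C$. So the right vertical arrow is
injective.

The group $H^N_{\{0\}}(D^r,\co)$ consists of Laurent series in which
all exponents are negative. By (\ref{pull}) the top arrow sends the
class of $F_j$, up to a nonzero constant, to the part of
$s_1\cdots s_r$ of this type. This is the product of the $r$ series
$$(-1)^{j_i}\,\frac{[h_i(\mu)\mu^{n-j_i}]_-}{\lambda^1\cdots\lambda^n},$$
where $[\ \cdot\ ]_-$ is the principal part at $\mu=0$.

For each $i$ the principal parts $[h_i(\mu)\mu^{n-k}]_-$, with $k$
sufficiently large, are linearly independent. If $h_i$ is meromorphic
at $0$, this is because they have poles of distinct orders. If $h_i$
has an essential singularity, it is because no nonzero rational
multiple of $h_i$ is holomorphic at $0$. By the diagram, the classes of
the $f_j$ with all $j_i$ large remain linearly independent after
pullback to $(D\setminus T)^r$. They are therefore independent in
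$H^{0,nr}(L\bP_n,\lp)$. \qed

\section{Flag manifolds}

Let $G$ be a simply connected complex semisimple group, and let $P$ be
a standard parabolic subgroup. The loop space $X=L(G/P)$ is $LG/LP$. A
holomorphic homomorphism $\varphi:LP\to\bC^{\ast}$ defines a line
bundle $\lp$ on $X$, whose sections are the functions on $LG$ with
$u(hp)=\varphi(p)u(h)$. The group $LG$ acts on this bundle. Each simple
root $\beta$ gives a homomorphism $\iota_\beta:SL(2,\bC)\to G$, and an
element of $\h$,
$$\varphi_\beta(g)=\varphi\big(\iota_\beta\,\mathrm{diag}(g,g^{-1})\big).$$
Let $\ell(\varphi)$ be the number of points of $S^1$ that are
exceptional for at least one $\varphi_\beta$.

\begin{thm}
$H^{0,q}(L(G/P),\lp)=0$ for $q<\ell(\varphi)$.
\end{thm}

\begin{proof}
In Section 4 we used only the coverings $\{U_\alpha\}$ and the maps
$\Phi$ with property (\ref{P}). So it is enough to construct these for
an arc $I$ about an exceptional point of some $\varphi_\beta$, with
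$\varphi_\beta$ in place of $\varphi$ in (\ref{P}) and in Section 3.

Let $I'$ be a slightly larger closed arc; the enlarged arcs about
different points can be kept disjoint. Let $N^-$ be the unipotent
radical of the opposite parabolic subgroup. For $\alpha\in G$ let
$U_\alpha$ consist of the loops that map $I'$ into $\alpha N^-P/P$. The
complement of this cell is a hypersurface, and a rectifiable curve
misses almost all translates of it. So the $U_\alpha$ cover $X$. Each
$x\in U_\alpha$ has a unique lift $s(x):I'\to\alpha N^-$, which depends
holomorphically on $x$.

For $z\in Z$ choose $\hat z\in LSL(2,\bC)$ with first column $z$, and
equal to $1$ off $I$. One can take $(-\bar z_1,\bar z_0)/|z|^2$ as the
second column. Keeping the second column fixed and dividing it by the
determinant, we obtain choices that are locally holomorphic in $z$.
Define $\gamma\in LG$ by
$$\gamma=s(x)\,\iota_\beta(\hat z)\,s(x)^{-1}\ \text{ on }I',\qquad
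\gamma=1\ \text{ off }I.$$
Put $\Phi(z,x)=\gamma x$, and use the action of $\gamma$ to identify
the fibers of $\lp$ at $x$ and at $\gamma x$.

Suppose $\hat z$ is replaced by $\hat zb$, where $b$ is an upper
triangular loop equal to $1$ off $I$. If $h\in LG$ lifts $x$, then
$h=s(x)p$ on $I'$ for some $p\in LP$, as $P$ is connected. So
$\gamma h$ is multiplied on the right by $p^{-1}\iota_\beta(b)p\in LP$.
Unipotent upper triangular loops are commutators of upper triangular
ones, so $\varphi$ takes the value $\varphi_\beta(b_{11})$ on this
element. Taking $b_{11}=1$, we see that $\Phi$ and the identification
of fibers do not depend on the choice of $\hat z$, and hence are
holomorphic. Taking $b=\mathrm{diag}(g,g^{-1})$, we obtain
$f_{gz}=\varphi_\beta(g)f_z$. The other two conditions in (\ref{P}) are
clear.
\end{proof}

\end{document}
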